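\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Cp}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}

\title{Probabilistic Binary Search in Graphs by Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the search for a hidden target vertex in a connected undirected graph with positive edge weights. A query to a vertex is answered either by the claim that it is the target, or by the first edge of a shortest path to the target. Independently for each query, the answer is correct with probability $p>\frac12$, and adversarial otherwise. Emamjomeh-Zadeh, Kempe and Singhal proved that the target can be found with probability $1-\delta$ using $(1-\delta)\frac{\log_2 n}{1-H(p)}+o(\log n)+O(\log^2(1/\delta))$ queries in expectation, where $H$ is the binary entropy.

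We give a short, self-contained proof of this theorem. The main work in earlier proofs is to handle vertices that hold more than half of the total weight in a multiplicative weights algorithm. We remove this case by never letting a claim change the weights. Instead, claims are counted and cancelled against later edges, as in the Boyer--Moore majority vote. The total weight then never increases, and the theorem follows from one deterministic inequality and one Hoeffding bound.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Binary Search locates a vertex of a path by repeatedly asking on which side of a chosen vertex it lies. The same question makes sense in a tree~\cite{OP06}, and in any graph if ``side'' is taken to mean the first edge of a shortest path. Emamjomeh-Zadeh, Kempe and Singhal~\cite{EKS16} discovered that general graphs are essentially no harder to search than paths, even when some of the answers are wrong.

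In their model, the algorithm knows a connected undirected graph $G=(V,E)$ with $n$ vertices and positive edge weights, as well as a constant $p>\frac12$. It adaptively queries vertices in order to identify an unknown target $t\in V$. The response to a query of $q$ is either the \emph{claim} ``$q$ is the target'' or an edge incident on $q$. Each query is independently \emph{reliable} with probability $p$.
\begin{itemize}
\item A reliable query is answered with a claim if $q=t$, and with the first edge of a shortest $q$-$t$ path if $q\neq t$. An adversary chooses among several such edges.
\item An unreliable query is answered however the adversary likes, possibly correctly.\footnote{A response that is neither a claim nor an edge incident on $q$ can only come from an unreliable query. We treat it as a claim.}
\end{itemize}
The two positive results of~\cite{EKS16} for this model are the following. Here, $\log$ is to base $2$, and $H(p)=-p\log p-(1-p)\log(1-p)$.

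\begin{theorem}[\cite{EKS16}]\label{thm:deterministic}
If $p=1$, then $\log n$ queries always suffice to identify the target.
\end{theorem}

\begin{theorem}[\cite{EKS16}]\label{thm:main}
Fix $p>\frac12$. For every $\delta\in(0,1)$, there is an algorithm which outputs the target with probability at least $1-\delta$, and whose expected number of queries is at most
\[
(1-\delta)\frac{\log n}{1-H(p)}+o(\log n)+O(\log^2(1/\delta)).
\]
\end{theorem}

The leading term is optimal already for paths~\cite{BH08,EKS16}. Theorem~\ref{thm:deterministic} has a very short proof, which we recall in Section~\ref{sec:deterministic}. Our contribution, in Section~\ref{sec:noisy}, is a proof of Theorem~\ref{thm:main} that is not much longer. The only outside result it uses is Hoeffding's inequality. Appendix~\ref{sec:stopping}, which is not needed for Theorem~\ref{thm:main}, shows that the same key lemma also gives the sharper error term $O(\log\log n+\log(1/\delta))$, known from~\cite{DLU25}.

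\subsection*{Related Work}

Noisy search on a path was studied by Burnashev and Zigangirov~\cite{BZ74}, Feige et al.~\cite{FRPU94}, Karp and Kleinberg~\cite{KK07}, and Ben-Or and Hassidim~\cite{BH08}, among others. For graphs, all proofs of Theorem~\ref{thm:main} that we know of maintain weights on the vertices, query a weighted median, and shift weight toward the vertices consistent with the response. An edge is consistent with at most half of the weight, which guarantees progress. A claim gives no such guarantee when the queried vertex is \emph{heavy}, i.e., holds more than half of the weight. The proofs differ in how they cope with this.

The original algorithm~\cite{EKS16} sets heavy vertices aside, runs a second search among them, and tests the survivors individually in a third phase; see also~\cite{EK17}. Dereniowski, Tiegel, Uzna\'nski and Wolleb-Graf~\cite{DTUW19} showed that a single phase is enough. Their analysis is amortized: it isolates the maximal intervals during which a vertex is heavy, reorders the responses within each interval so as to pair claims with edges, and treats the final interval separately. The simplest previous proof we know of is due to Dereniowski, {\L}ukasiewicz and Uzna\'nski~\cite{DLU25}. Their update rule depends on whether the queried vertex is heavy, and they track the total weight outside the heaviest vertex, whose identity may change over time. They obtain better lower-order terms than Theorem~\ref{thm:main}, and also cover non-constant $p$, which we do not.

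The closest antecedent of our argument is the pairing of claims with edges in~\cite{DTUW19}. What is new here, to our knowledge, is to have the \emph{algorithm} form the pairs and discard them, and to do so for every claim, whatever the weight of the vertex. Heavy vertices then disappear from both the algorithm and the analysis, and with them the phases, intervals and amortization.

The other ingredients are borrowed. The median lemma and the use of multiplicative weights on graphs come from~\cite{EKS16}, the scaling of the weights from~\cite{DLU25}, and the device that yields the factor $1-\delta$ from~\cite{BH08}. Our counter works like the one in the majority vote algorithm of Boyer and Moore~\cite{BM91}. It also resembles the chains that Feige et al.~\cite{FRPU94} attach to the leaves of a search tree.

\subsection*{Notation and Preliminaries}

We assume $n\ge2$. Let $\omega_e>0$ be the weight of edge $e$, and let $d$ be the shortest-path distance. For an edge $e=(q,u)$, the set
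\[
N(q,e)=\{v\in V \mid d(q,v)=\omega_e+d(u,v)\}
\]
consists of the targets for which $e$ is a correct response at $q$. Given vertex weights $\mu:V\to\mathbb{R}_{\ge0}$, we write $\mu(S)=\sum_{v\in S}\mu(v)$. A \emph{weighted median} is a vertex $q$ minimizing $\Phi(q)=\sum_{v\in V}\mu(v)\,d(q,v)$. Constants in $O(\cdot)$ depend only on $p$.

We use Hoeffding's inequality~\cite{Hoe63} in the following form: if $X$ is a sum of $K$ independent random variables, each ranging over an interval of length $\beta$, then $\Pr[X\le\E X-\lambda]\le e^{-2\lambda^2/(K\beta^2)}$ for all $\lambda\ge0$.

\section{Deterministic Model}\label{sec:deterministic}

This section, including its proofs, is from~\cite{EKS16}. It contains everything we need to know about distances in $G$.

\begin{lemma}\label{lem:median}
If $q$ is a weighted median and $e=(q,u)$ is an edge, then $\mu(N(q,e))\le\mu(V)/2$.
\end{lemma}

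\begin{proof}
Write $N=N(q,e)$. Moving from $q$ to $u$ reduces the distance to each vertex of $N$ by $\omega_e$, and increases every other distance by at most $\omega_e$. Hence
$0\le\Phi(u)-\Phi(q)\le\omega_e\,(\mu(V)-2\mu(N))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deterministic}]
Give weight $1$ to the vertices consistent with all responses so far and weight $0$ to the rest, and query a weighted median. A claim ends the search. By Lemma~\ref{lem:median}, an edge at least halves the number of consistent vertices. After $\lfloor\log n\rfloor$ edges, only $t$ is left.
\end{proof}

Running this search with probability $1-\delta$ proves Theorem~\ref{thm:main} for $p=1$.

\section{Noisy Model}\label{sec:noisy}

Now let $\frac12<p<1$, and put
\[
\Cp=1-H(p)=p\log(2p)+(1-p)\log(2(1-p))>0 .
\]

Lemma~\ref{lem:median} says something about edges and nothing about claims, so we let only edges change the weights. When the algorithm receives a claim, it records it on a counter and queries the same vertex again. An edge that arrives while the counter is positive cancels one claim, and both responses are thrown away. We can afford this because the two responses contradict each other: at least half of what we throw away is wrong, which is more than the error rate $1-p$.

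\begin{algorithm}[ht]
\caption{\sc Search with Cancellation $(K)$}\label{alg:search}
\begin{algorithmic}[1]
\STATE $\mu(v)\leftarrow1$ for all $v\in V$; \ $c\leftarrow0$; \ $q\leftarrow$ a weighted median.
\FOR{$K$ iterations}
  \STATE Query $q$.
  \IF{the response is a claim}
    \STATE $c\leftarrow c+1$.
  \ELSIF{$c>0$}
    \STATE $c\leftarrow c-1$. \label{line:cancel}
  \ELSE
    \STATE For the returned edge $e$, multiply $\mu(v)$ by $2p$ if $v\in N(q,e)$, and by $2(1-p)$ otherwise. \label{line:update}
    \STATE $q\leftarrow$ a weighted median.
  \ENDIF
\ENDFOR
\RETURN $q$.
\end{algorithmic}
\end{algorithm}

For the analysis, think of $c$ as the height of a stack of \emph{pending} claims. Line~\ref{line:cancel} removes the top claim and pairs it with the edge just received. Since $q$ changes only when the stack is empty, both members of a pair come from the same vertex, and all pending claims are about the current $q$.

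Define the \emph{score} of a query to be $2p$ if it is reliable and $2(1-p)$ if it is not, and let $Z$ be the product of the scores of all queries so far. Neither the algorithm nor the adversary can influence the scores. The key lemma says that the algorithm must be at the target whenever $Z>n$.

\begin{lemma}\label{lem:key}
After every iteration, $Z\le n\cdot P$, where $P$ is the product of the scores of the pending claims. In particular, if $q\ne t$, then $Z\le n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:median}, the update in Line~\ref{line:update} replaces the total weight $\mu(V)$ by
\[
2(1-p)\,\mu(V)+(4p-2)\,\mu(N(q,e))\;\le\;\mu(V).
\]
Thus $\mu(t)\le\mu(V)\le n$ at all times. Every query so far caused an update, belongs to a pair, or is a pending claim.
\begin{itemize}
\item An update multiplies $\mu(t)$ by $2p$ if its query is reliable, and by at least $2(1-p)$ in any case. So the scores of these queries have product at most $\mu(t)\le n$.
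\item A claim and an edge from the same vertex cannot both be correct. So the two scores of a pair have product at most $2p\cdot2(1-p)\le1$.
\end{itemize}
This proves $Z\le nP$. If $q\neq t$, then every pending claim is false and has score $2(1-p)<1$, so $P\le1$.
\end{proof}

It remains to choose $K$ so that $Z$ is likely to exceed $n$.

\begin{lemma}\label{lem:length}
For $\varepsilon\in(0,1)$, define
\[
\beta=\log\frac{p}{1-p},\qquad
A=\frac{\log n}{\Cp},\qquad
B=\frac{\beta}{\Cp}\sqrt{\frac{\ln(1/\varepsilon)}{2}},\qquad
K=\Big\lceil\big(\sqrt A+B\big)^2\Big\rceil .
\]
Then Algorithm~\ref{alg:search} returns $t$ with probability at least $1-\varepsilon$.
\end{lemma}

\begin{proof}
At the end, $\log Z$ is a sum of $K$ independent variables, each with mean $\Cp$ and with two possible values that differ by $\beta$. Let $\lambda=\Cp B\sqrt K$. Then $\Cp K-\lambda=\Cp\sqrt K(\sqrt K-B)\ge\Cp A=\log n$. By Lemma~\ref{lem:key} and Hoeffding's inequality,
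\[
\Pr[q\ne t]\;\le\;\Pr[\log Z\le\Cp K-\lambda]\;\le\;e^{-2\lambda^2/(K\beta^2)}\;=\;\varepsilon. \qedhere
\]
\end{proof}

To gain the factor $1-\delta$, we occasionally give up at the start, as in~\cite{BH08,EKS16}. Let $\varepsilon=\delta/\log n\le\delta$. With probability $\delta-\varepsilon$, output an arbitrary vertex without any query. Otherwise, run Algorithm~\ref{alg:search} with $K$ as in Lemma~\ref{lem:length}. The failure probability is at most $(\delta-\varepsilon)+\varepsilon=\delta$. Because $\varepsilon A\le1/\Cp$, the expected number of queries is
\[
(1-\delta+\varepsilon)K\;\le\;(1-\delta)A+\frac1\Cp+(K-A).
\]
Writing $\ell=\ln(1/\varepsilon)=\ln\log n+\ln(1/\delta)$, we have
\[
K-A\;\le\;1+B^2+2B\sqrt A\;=\;O\big(1+\ell+\sqrt{\ell\log n}\big).
\]
Finally, $\sqrt{\ell\log n}$ is at most $\log^{2/3}n$ if $\ell\le\log^{1/3}n$, and at most $\ell^2$ otherwise. Hence $K-A=O(\log^{2/3}n+\log^2(1/\delta))$. This establishes Theorem~\ref{thm:main}, with an explicit lower-order term:

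\begin{theorem}\label{thm:noisy}
Fix $p>\frac12$. For every connected undirected graph with positive edge weights and every $\delta\in(0,1)$, the target can be identified with probability at least $1-\delta$, using at most
\[
(1-\delta)\frac{\log n}{1-H(p)}+O(\log^{2/3}n)+O(\log^2(1/\delta))
\]
queries in expectation.
\end{theorem}

\section{Conclusion and Open Problems}\label{sec:conclusion}

The noisy search theorem rests on two facts. An edge returned at a median is consistent with at most half of the weight, and a claim and an edge returned at the same vertex cannot both be true. An algorithm that uses the second fact directly has no need to single out vertices of large weight.

The $\log\log n$ term in Appendix~\ref{sec:stopping} comes from a union bound over the times at which a run of false claims might start. For sorted arrays, the corresponding bound of~\cite{DLU25} has no such term. Can a different stopping rule for Algorithm~\ref{alg:search} avoid it on all graphs?

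\appendix

\section{Stopping on the Counter}\label{sec:stopping}

The counter also provides a natural stopping rule. With it, Lemma~\ref{lem:key} recovers, for constant $p$, the bound of~\cite{DLU25} on the expected number of queries. Like that paper, we use Wald's identity.

We need two textbook facts (see, e.g.,~\cite{Dur19}). Wald's identity states that if $X_1,X_2,\dots$ are bounded and identically distributed, each $X_i$ is independent of the history before step $i$, and $\tau$ is a bounded stopping time, then $\E\sum_{i\le\tau}X_i=\E X_1\cdot\E\tau$. The gambler's ruin formula states that a $\pm1$ walk from $0$, stepping up with probability $p>\frac12$, ever reaches $-L$ with probability $((1-p)/p)^L=2^{-\beta L}$, where $\beta=\log\frac{p}{1-p}$.

\begin{theorem}\label{thm:stopping}
Fix $\frac12<p<1$, and let $n\ge4$. In Theorem~\ref{thm:noisy}, the two error terms can be replaced by $O(\log\log n+\log(1/\delta))$.
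\end{theorem}

\begin{proof}
Let $L\ge1$ be an integer. Run the loop of Algorithm~\ref{alg:search} until $c=L$, and then return $q$. Let $T$ be the number of queries made. Regard the sequence of scores as continuing past time $T$; each score is independent of everything that happened before it.

There are never more than $L$ pending claims, and each has score at most $2$. So Lemma~\ref{lem:key} gives $\log Z\le\log n+L$ up to time $T$. Applying Wald's identity to $\min(T,k)$ and letting $k\to\infty$, we obtain
\[
\E T\le(\log n+L)/\Cp .
\]

Suppose that the output $q$ is wrong, and let $i$ be the last query that began with $c=0$. Queries $i,\dots,T$ all go to $q$. Among them, the claims outnumber the edges by $L$, and all the claims are false. Hence the following event $F_i$ occurs: in some interval of queries starting at $i$, the unreliable ones outnumber the reliable ones by at least $L$. For each fixed $i$, the event $F_i$ has probability $2^{-\beta L}$ and is independent of the event $T\ge i$. The failure probability is therefore at most
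\[
\sum_{i\ge1}\Pr[T\ge i]\cdot2^{-\beta L}\;=\;2^{-\beta L}\,\E T\;=\;O\big(2^{-\beta L/2}\log n\big).
\]
For a suitable $L=O(\log\log n+\log(1/\delta))$, this is at most $\varepsilon=\delta/\log n$. Giving up at the start with probability $\delta-\varepsilon$, as in Section~\ref{sec:noisy}, yields failure probability at most $\delta$ and at most $\big((1-\delta)\log n+1+L\big)/\Cp$ queries in expectation.
\end{proof}

\end{document}
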